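\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Dinski--Zhu Bound Has No Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinski and Zhu proved in 1999 that graphs of bounded acyclic chromatic number have bounded game chromatic number, and they conjectured the converse for classes closed under subgraphs.
We disprove this conjecture: there are bipartite $2$-degenerate graphs of arbitrarily large acyclic chromatic number on \emph{every} subgraph of which Alice wins the coloring game with eight colors.
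We also use the idea of Bodwin and Grossman that duplicating a board cancels the value of a tempo.
We show that enough duplication makes the conjectured lower bound true.
The same idea answers a question of Havet and Zhu: the game Grundy number can be arbitrarily large when the game chromatic number is at most six.
\end{abstract}

\section{Introduction}

Many winning strategies are read off a static object, such as a pairing, an ordering, or a coloring, which prescribes a reply to each move of the opponent.
Once a theorem of this kind is known, one would like a converse, saying that the object exists whenever the player wins.
The difficulty is that a strategy can also profit from \emph{tempo}: a player who happens to have a move to spare can spend it where it matters most.

Bodwin and Grossman \cite{BG} had to deal with tempo in their proof that it is $\mathsf{PSPACE}$-hard to find the winning move promised by a strategy-stealing argument.
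Their reduction starts from a Hex position, whose winner may depend on who moves next.
They remove this dependence by using two copies of the position.
If the opponent gets the first move on one copy, a player can give that copy up and move first on the other.
In this paper we resolve two open problems on the graph coloring game, the second of them using their idea.

\subsection{The Coloring Game and Acyclic Colorings}

The \emph{coloring game} \cite{Bod} is played on a finite simple graph $G$ with colors $1,\dots,k$.
Alice and Bob take turns, Alice first, giving an uncolored vertex a color that appears on none of its neighbors.
An uncolored vertex is \emph{blocked} if all $k$ colors appear on its neighbors.
Bob wins if a vertex is ever blocked, and otherwise Alice wins.
The \emph{game chromatic number} $\chi_g(G)$ is the least $k$ for which Alice has a winning strategy.

A proper coloring does not help Alice much, since $\chi_g$ is unbounded on bipartite graphs.
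A slightly stronger object does.
A proper coloring is \emph{acyclic} if every cycle receives at least three colors, and the \emph{acyclic chromatic number} $\chi_a(G)$ is the least number of colors in such a coloring.

\begin{theorem}[\cite{DZ}] \label{thm:dz}
Every graph satisfies $\chi_g(G)\le \chi_a(G)(\chi_a(G)+1)$.
\end{theorem}

The strategy behind this bound reserves a separate palette for each color class.
We illustrate it on the graphs that will concern us most.
The \emph{subdivision} $S(H)$ of a graph $H$ is obtained by placing one new vertex on every edge.
We call the new vertices \emph{midpoints} and the vertices of $H$ \emph{branch vertices}.

\begin{proposition} \label{prop:palette}
If $H$ has at least one edge, then $\chi_g(S(H))\le 2\chi(H)$.
\end{proposition}
\begin{proof}
There are at least four colors, so no midpoint is ever blocked.
Fix a proper coloring of $H$ with $\chi(H)$ classes, and give the vertices of class $i$ the palette $\{2i-1,2i\}$.
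When Bob colors a midpoint, his color lies in the palette of at most one of its two neighbors.
If there is such a neighbor and it is uncolored, Alice colors it.
On all other turns she colors any branch vertex, for as long as one is left.
At each uncolored branch vertex, both palette colors are then legal after Alice's moves, and at least one is legal after Bob's.
\end{proof}

Theorem \ref{thm:dz} cannot be reversed for a single graph: for $n\ge 2$, the graph $K_{n,n}$ has $\chi_g=3$ and $\chi_a=n+1$.
But $K_{n,n}$ has subgraphs of large game chromatic number, whereas $\chi_a$ cannot increase in a subgraph.
So the meaningful question is:
\begin{center}
\emph{If Alice wins with few colors on every subgraph, must there be an acyclic coloring with few colors?}
\end{center}
Dinski and Zhu predicted that the answer is yes.

\begin{conjecture}[\cite{DZ}] \label{conj:dz}
If a class of graphs is closed under subgraphs and has bounded game chromatic number, then it has bounded acyclic chromatic number.
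\end{conjecture}

\subsection{Our Results}

Our main result is that Conjecture \ref{conj:dz} is false.

\begin{theorem} \label{thm:main}
For every $n$ there is a bipartite $2$-degenerate graph $G$ with $\chi_a(G)>n$ such that, for every $k\ge 8$, Alice wins the coloring game with $k$ colors on every subgraph of $G$.
\end{theorem}

The subgraphs of these graphs form a class that violates the conjecture.
Each $G$ is the subdivision of a graph of large chromatic number.
Our next result shows that such an example can only work by tempo, because it is destroyed by duplication.

\begin{definition}[Blow-Up]
The graph $H[N]$ is obtained from $H$ by replacing each vertex with $N$ pairwise non-adjacent copies, and each edge with a complete bipartite graph between the corresponding sets of copies.
\end{definition}

\begin{theorem} \label{thm:dup}
For every graph $H$ with at least one edge and all sufficiently large $N$,
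$$\chi(H)\le \chi_g\big(S(H[N])\big)\le 2\chi(H).$$
\end{theorem}

Finally, we consider the variant of the game in which the players choose vertices but not colors.

\begin{definition}[Game Grundy Number \cite{HZ}]
In the \emph{greedy coloring game}, Alice and Bob alternately select uncolored vertices, Alice first.
A selected vertex receives the least positive integer that is absent from its neighbors.
Alice tries to minimize the largest color used and Bob tries to maximize it.
The outcome under best play is the \emph{game Grundy number} $\Gamma_g(G)$.
\end{definition}

Havet and Zhu \cite{HZ} asked whether $\Gamma_g(G)\le\chi_g(G)$ for every graph.
We show that $\Gamma_g$ is not bounded by any function of $\chi_g$.

\begin{theorem} \label{thm:grundy}
For every $n\ge 1$ there is a connected graph $G$ on $6n+28$ vertices with $\chi_g(G)\le 6$ and $\Gamma_g(G)\ge n+2$.
\end{theorem}

Theorems \ref{thm:dup} and \ref{thm:grundy} apply the device of \cite{BG} directly: Bob works on several copies and gives up the ones that Alice spoils.
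Theorem \ref{thm:main} is the main technical contribution.
We build a graph whose chromatic number rests on vertices with few copies, few enough that Alice can color them all with her spare moves.
Each time she does so, the shortest odd cycle that remains becomes much longer, and this gives her the time she needs for the next batch.
The only outside result used in our proofs is a theorem of Stiebitz, stated below as Theorem \ref{thm:stiebitz}.

\subsection{Related Work}

The closest work on Conjecture \ref{conj:dz} that we know is by Dvo\v{r}\'ak \cite{Dvo}.
He proved that a class has bounded acyclic chromatic number exactly when there is a bound on the chromatic number of its graphs and of all graphs $H$ for which $S(H)$ is a subgraph of one of its graphs.
This reduces the conjecture to the claim that, when $\chi(H)$ is large, some subgraph of $S(H)$ has large game chromatic number.
That claim is the one we refute.
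Bradshaw \cite{Bra} extended Theorem \ref{thm:dz} to colorings whose two-colored subgraphs have bounded game coloring number.
His strategy, like that of \cite{DZ}, starts from one fixed coloring, while ours repeatedly discards its coloring and computes a new one.
To our knowledge, the conjecture has been open since it was posed.

Several of our ingredients have precedents.
The relation between $\chi(H)$ and $\chi_a(S(H))$ is due to Wood \cite{Woo}.
The study of almost bipartite graphs of large chromatic number goes back to Erd\H{o}s, Hajnal and Szemer\'edi \cite{EHS}, and we recall iterated generalized Mycielski graphs being used for their questions, so we claim no novelty for the choice of this family.
The halving of distances in Lemma \ref{lem:online} is the standard locality argument for Ehrenfeucht--Fra\"iss\'e games.
Online coloring of bipartite graphs with lookahead is studied in \cite{Akb}.

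For the greedy game, Krawczyk and Walczak \cite{KW} showed that $\chi_g$ is not bounded by a function of $\Gamma_g$.
The opposite comparison is recorded as open in \cite{MMS} and \cite{Hol}.
Hollom \cite{Hol} showed that $\Gamma_g\le\chi_g$ fails in a variant where the order of the vertices is prescribed.
Theorem \ref{thm:grundy} concerns the original games and gives an unbounded gap.
Its proof includes the folklore mirror strategy on a complete bipartite graph minus a perfect matching.

\section{Duplicates and Tempo in Coloring Games}

We treat the Dinski--Zhu conjecture first and the greedy game second.

\subsection{The Dinski--Zhu Conjecture}

\paragraph{Subdivisions.}

Every subdivision $S(H)$ is bipartite and $2$-degenerate.
Its acyclic chromatic number, however, grows with $\chi(H)$.

\begin{lemma}[cf.\ \cite{Woo}] \label{lem:acyclic}
Every graph $H$ satisfies $\chi(H)\le 2\chi_a(S(H))^2$.
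\end{lemma}
\begin{proof}
Take an acyclic coloring of $S(H)$ with $a$ colors, and let $H_i$ be the subgraph of $H$ induced by the branch vertices of color $i$.
Sort the edges of $H_i$ by the colors of their midpoints.
Each of the resulting $a$ edge sets is a forest, since a cycle in it would give a two-colored cycle in $S(H)$.
Every nonempty subgraph of $H_i$ therefore has a vertex of degree less than $2a$, and so $\chi(H_i)\le 2a$.
Summing over $i$ gives the bound.
\end{proof}

\paragraph{An Attempt to Prove the Conjecture.}

Suppose that $\chi(H)>k$, and let us try to win for Bob on $S(H)$.
Say that a branch vertex has level $j$ when Bob has put the colors $1,\dots,j$ around it.
While all levels are below $k$, they do not form a proper coloring of $H$, so some edge joins two vertices of equal level.
By coloring its midpoint, Bob raises both levels in one move, and Alice can color only one of the two vertices in reply.

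This argument is incorrect, because Alice's replies remove vertices, and what remains of $H$ may be $k$-colorable.
It does become correct if every vertex has many copies.

\begin{proof}[Proof of Theorem \ref{thm:dup}]
The upper bound follows from Proposition \ref{prop:palette}, as $\chi(H[N])=\chi(H)$.
For the lower bound, let $h=|V(H)|$ and $N>8^{h^2}$, and fix $1\le k<\chi(H)$.
For each $v\in V(H)$, Bob maintains a level $\ell(v)$ and a \emph{pool} $X_v$ of copies of $v$, such that:
\begin{enumerate}
\item each member of $X_v$ is uncolored and has neighbors of all the colors $1,\dots,\ell(v)$;
\item each midpoint whose two neighbors both belong to pools is uncolored.
\end{enumerate}
At the start all levels are $0$ and every copy is in its pool.
When Alice colors a member of a pool, Bob discards it.
When she colors a midpoint between two members of pools, he discards one of the two.
So each of her moves costs him at most one member, and after her first move every pool has at least $8^{kh}$ members.

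Bob plays in stages.
Suppose that it is his turn, that all levels are below $k$, and that every pool has at least $8M$ members, where $M\ge1$ is an integer.
Since $\chi(H)>k$, there is an edge $uv$ with $\ell(u)=\ell(v)=j$.
On each of his next $2M$ turns, Bob picks $x\in X_u$ and $y\in X_v$ and colors the midpoint between them with $j+1$.
This is legal because $x$ and $y$ are uncolored.
He then transfers $x$ and $y$ to temporary pools $Y_u$ and $Y_v$, to which the discarding rule also applies.

During these turns and Alice's $2M$ replies, each pool $X_w$ loses at most $4M$ members, so Bob can always pick $x$ and $y$.
At the end $|Y_u|+|Y_v|\ge 4M-2M$, so we may assume that $|Y_u|\ge M$.
Bob gives up $Y_v$, replaces $X_u$ by $Y_u$, and increases $\ell(u)$ by one.
Every midpoint that he colored in this stage has a neighbor that is now in no pool, so both conditions hold again.
All pools still have at least $M$ members.

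The initial pools are large enough for $kh$ stages, and within that many stages some level reaches $k$.
The members of the corresponding pool are blocked.
\end{proof}

\paragraph{Rationing the Duplicates.}

A counterexample must therefore have large chromatic number without offering Bob too many copies of its important vertices.
We use a construction that raises the chromatic number while making a prescribed number of copies.

\begin{definition}[Generalized Mycielski Graph]
For a graph $H$ and an integer $r\ge2$, the graph $M_r(H)$ has the vertices $(v,i)$, for $v\in V(H)$ and $0\le i<r$, and one further vertex $z$.
For each edge $uv$ of $H$, it has the edge $(u,0)(v,0)$, and the edges $(u,i)(v,i+1)$ and $(v,i)(u,i+1)$ for $0\le i<r-1$.
The vertex $z$ is adjacent to every $(v,r-1)$.
Let $\mathcal M_2=\{K_2\}$ and $\mathcal M_{c+1}=\{M_r(H): H\in\mathcal M_c,\ r\ge 2\}$.
\end{definition}

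\begin{theorem}[Stiebitz \cite{Sti}; see also \cite{MS}] \label{thm:stiebitz}
Every graph in $\mathcal M_c$ has chromatic number at least $c$.
\end{theorem}

We choose the values of $r$ so that the last step of the construction makes the fewest copies.
The result is a graph in which the odd cycles get longer, as fast as we like, when vertices are deleted in a fixed order.

\begin{lemma} \label{lem:order}
For every $c\ge2$ and every nondecreasing function $g:\{0,1,2,\dots\}\to\{1,2,\dots\}$, there are a graph $H\in\mathcal M_c$ and an ordering $v_1,v_2,\dots$ of its vertices with the following property.
For each $0\le m\le |V(H)|$, every odd cycle of $H-\{v_1,\dots,v_m\}$ has length greater than $g(m)$.
\end{lemma}
\begin{proof}
We use induction on $c$, for all $g$ at once.
For $c=2$ the graph $K_2$ has no odd cycle.
For $c>2$, put
$$r=g(0)+1,\qquad g'(q)=g\big(r(q+1)\big),$$
and take $H'\in\mathcal M_{c-1}$ with an ordering $u_1,u_2,\dots$ that has the property for $g'$.
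Let $H=M_r(H')$.
Order its vertices by listing $z$, then the $r$ copies of $u_1$, then the $r$ copies of $u_2$, and so on.
The projection $(u,i)\mapsto u$ sends an odd cycle of $H-z$ to a closed walk of the same length in $H'$, and this walk contains an odd cycle.

First let $m=0$.
An odd cycle that avoids $z$ has length greater than $g'(0)\ge g(0)$, by projection.
For cycles through $z$, regard $(u,i)$ as lying in layer $i$ and $z$ as lying in layer $r$.
Every edge joins consecutive layers, except for the edges inside layer $0$.
An odd cycle through $z$ must use one of these exceptional edges, so its length is at least $2r+1>g(0)$.

Now let $m\ge1$ and $q=\lfloor (m-1)/r\rfloor$.
The first $m$ vertices include $z$ and all copies of $u_1,\dots,u_q$.
Hence the remaining graph projects into $H'-\{u_1,\dots,u_q\}$, and its odd cycles have length greater than $g'(q)$.
Since $r(q+1)\ge m$, we have $g'(q)\ge g(m)$.
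\end{proof}

A graph without short odd cycles may have large chromatic number, but for a limited time it can be treated as if it were bipartite.

\begin{lemma} \label{lem:online}
Let $T\ge1$, and let $F$ be a known graph with no odd cycle of length at most $2^T$.
Suppose that an adversary reveals at most $T$ distinct vertices of $F$, one at a time.
Then each vertex can be given a permanent label in $\{0,1\}$ at the moment it is revealed, so that adjacent revealed vertices have different labels.
\end{lemma}
\begin{proof}
Let $R_i=2^{T-i}$, and measure distances in $F$.
We sort the revealed vertices into groups, each with a \emph{center}.
If the $i$th revealed vertex is within distance $R_i$ of an earlier one, it joins the group of one such vertex.
Otherwise it becomes the center of a new group.
Its label is the parity of its distance to the center of its group.

After step $i$, vertices in different groups are at distance greater than $R_i$.
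Indeed, before the step they were at distance greater than $2R_i$.
A vertex that joins a group is thus at distance greater than $2R_i-R_i$ from every other group, and a new center is at distance greater than $R_i$ from all earlier vertices.

Since $R_i\ge 1$, two adjacent revealed vertices lie in the same group.
Each is within distance $R_2+\dots+R_T=2^{T-1}-1$ of its center.
If their labels were equal, shortest paths to the center and the edge between them would form an odd closed walk of length less than $2^T$.
Such a walk contains an odd cycle that $F$ does not have.
\end{proof}

Alice will use these labels in place of the fixed coloring in Proposition \ref{prop:palette}.
They last only for a limited time, so she needs regular opportunities to start afresh.
She obtains these by ignoring a vertex until three of its neighbors are colored.
Bob needs $3/2$ moves on average to produce such a vertex, while Alice needs only one move to color it.

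\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:order} with $c=2n^2+2$ and $g(m)=4^m$ to obtain $H$ and $v_1,v_2,\dots$, and let $G=S(H)$.
Theorem \ref{thm:stiebitz} and Lemma \ref{lem:acyclic} give $\chi_a(G)>n$.

Fix a subgraph $G'$ of $G$ and a number of colors $k\ge 8$.
From now on, branch vertices, midpoints and neighbors are those of $G'$.
Midpoints have degree at most two and are never blocked.
So Alice has won once all branch vertices are colored, and we only consider play up to that time.
She will color only branch vertices, starting with an arbitrary one.
After this first move, \emph{round} $t$ consists of Bob's $t$th move and her reply.

A branch vertex is \emph{urgent} if it is uncolored and has at least three colored neighbors.
Only Bob's moves can make a vertex urgent.
A round is \emph{busy} if there is an urgent vertex just after Bob's move, and \emph{idle} otherwise.
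Alice follows two rules:
\begin{itemize}
\item In an idle round, she colors the first uncolored branch vertex in the order $v_1,v_2,\dots$. This vertex has at most two colored neighbors, so it has a legal color.
\item In a busy round, she colors an urgent vertex, chosen as described below.
\end{itemize}
A \emph{streak} is a maximal sequence of consecutive busy rounds.
Rounds $1$ and $2$ are idle, so each streak directly follows an idle round.
In particular, no vertex is urgent just before a streak begins.
The next lemma does not depend on which urgent vertices Alice chooses.

\begin{lemma} \label{lem:streak}
Consider a streak that is preceded by $m$ idle rounds in total.
At most $2m$ vertices become urgent during the streak, and all of them lie in $H-\{v_1,\dots,v_m\}$.
\end{lemma}
\begin{proof}
Let $t$ be a round of the streak, and let $U$ be the number of vertices that have been urgent at some time up to and including Bob's $t$th move.
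At most $t$ midpoints are colored, and each has at most two neighbors, so $3U\le 2t$.
Exactly $t-m$ of the first $t$ rounds are busy.
In each busy round before round $t$, Alice colored a different urgent vertex, and one more is present now.
Therefore
$$t-m\le U\le 2t/3.$$
This gives $t\le 3m$ and $U\le 2m$.
Finally, by the rule for idle rounds, each of $v_1,\dots,v_m$ is either absent from $G'$ or colored before the streak begins.
\end{proof}

At the beginning of a streak, Alice knows $m$.
She starts a new run of Lemma \ref{lem:online}, with
$$F=H-\{v_1,\dots,v_m\}\qquad\text{and}\qquad T=2m.$$
The graph $F$ has no odd cycle of length at most $g(m)=2^T$.
She reveals each vertex to the labeling procedure when it becomes urgent, breaking ties arbitrarily.
By Lemma \ref{lem:streak}, the procedure lasts for the whole streak.
Give the vertices with label $0$ the palette $\{1,2,3,4\}$ and those with label $1$ the palette $\{5,6,7,8\}$.
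Then any two urgent vertices that are adjacent in $H$ have disjoint palettes.

Say that Bob's move \emph{hits} a vertex $v$ if $v$ is urgent just after the move, and the move gives a neighbor of $v$ a color from the palette of $v$.
The two neighbors of a midpoint are adjacent in $H$, so a move hits at most one vertex.
In a busy round, Alice colors the vertex that was hit if there is one, and any urgent vertex otherwise.

\begin{lemma} \label{lem:legal}
An urgent vertex always has a legal color in its palette.
\end{lemma}
\begin{proof}
Let $v$ be urgent.
Exactly two of its neighbors were colored before the move that made it urgent, and these exclude at most two palette colors.
From that move onward, a further palette color can be excluded only by a move that hits $v$.
Alice colors $v$ immediately after the first such move.
So at most three of the four palette colors are ever excluded while $v$ is uncolored.
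\end{proof}

By Lemma \ref{lem:legal}, Alice can make her move in each busy round, and no urgent vertex is blocked.
Every other uncolored vertex has at most two colored neighbors.
Hence no vertex is ever blocked, and Alice wins on $G'$.
\end{proof}

\subsection{The Greedy Coloring Game}

For Theorem \ref{thm:grundy}, we design a board that Alice can secure with two well-chosen colors.
The greedy rule denies her those colors, provided that Bob gets to make two preparatory moves.
A single board would let her interfere with the preparation, so we follow \cite{BG} and provide spare boards.

\begin{definition}[Board]
A \emph{board} consists of sets $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$, sets $A^*$ and $B^*$ of four vertices each, and a vertex $p$.
Its \emph{sides} are $A\cup A^*$ and $B\cup B^*$.
It has all edges between the two sides except $a_1b_1,\dots,a_nb_n$, and all edges from $p$ to $A\cup B$.
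\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:grundy}]
Let $G$ consist of three disjoint boards and a vertex $\rho$, which is adjacent to $A\cup B\cup\{p\}$ in each board.
This graph is connected and has $1+3(2n+9)=6n+28$ vertices.

\begin{lemma} \label{lem:bobgreedy}
$\Gamma_g(G)\ge n+2$.
\end{lemma}
\begin{proof}
If Alice starts with $\rho$, it gets color $1$, and Bob selects $p$ on any board, which gets color $2$.
If she starts elsewhere, Bob selects $\rho$, which gets color $1$ or $2$.
After her second move, one of the three boards is still untouched.
Bob selects its vertex $p$, which gets the other of the colors $1$ and $2$.
In both cases it is now Alice's turn, and there is a board on which only $p$ is colored, with $\rho$ and $p$ carrying the colors $1$ and $2$ in some order.
The names $A,B,A^*,B^*$ now refer to this board.

Bob answers $a_i$ with $b_i$, and $b_i$ with $a_i$.
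He answers a move outside $A\cup B$ with another move outside $A\cup B$.
This is always possible, because the number of uncolored vertices outside $A\cup B$ is even at each of Alice's turns.

No vertex of $A\cup B$ can get color $1$ or $2$.
So the first vertex selected in $A^*\cup B^*$ gets color $1$; by symmetry, say that it lies in $A^*$.
Then no vertex of $B^*$ can get color $1$.
It follows that every vertex of $A^*$ gets color $1$ and every vertex of $B^*$ gets color $2$.

By induction on $j$, both vertices of the $j$th pair $\{a_i,b_i\}$ to be played get color $j+2$.
Indeed, each of them sees $1$ and $2$ on $\rho$ and $p$, sees $3,\dots,j+1$ on the earlier pairs, and sees no other color.
The last pair gets color $n+2$.
\end{proof}

\begin{lemma} \label{lem:alicefree}
Alice wins the coloring game on $G$ with six colors.
\end{lemma}
\begin{proof}
Alice first colors $\rho$.
On each board she then carries out the following steps in order, one per move.
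\begin{enumerate}
\item Color $p$. (She skips this step if Bob has colored $p$.)
\item Choose a side with at most one colored vertex; by symmetry, say it is $A\cup A^*$. Give a vertex of $A^*$ a color $\alpha$ that is absent from $B\cup B^*\cup\{\rho,p\}$.
\item Give a vertex of $B^*$ a color $\beta$ that is absent from $A\cup A^*\cup\{\rho,p\}$.
\end{enumerate}
She takes the next step on the board where Bob has just moved.
If that board is finished, she takes the next step on an unfinished board, and if all are finished she moves arbitrarily.
Thus Bob moves at most once on a board before her first step there, and at most once between two consecutive steps.

Up to step 2, Bob has made at most two moves on the board, and at most four vertices of the board together with $\rho$ are colored.
So no vertex of the board is blocked, and steps 1 and 2 are possible.
After step 2, the color $\alpha$ can never appear on $B\cup B^*\cup\{\rho,p\}$.
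This set contains every neighbor of $A\cup A^*$, so no vertex of $A\cup A^*$ is ever blocked.

Up to step 3, at most three vertices of $A\cup A^*$ are colored.
Hence at most five colors appear on $A\cup A^*\cup\{\rho,p\}$, and no vertex of $B\cup B^*$ is blocked.
Bob has made at most three moves on the board, so $B^*$ has an uncolored vertex and step 3 is possible.
After it, $\beta$ stays legal at every uncolored vertex of $B\cup B^*$.
\end{proof}

Lemmas \ref{lem:bobgreedy} and \ref{lem:alicefree} give the two bounds in the theorem.
\end{proof}

\section{Open Questions}

Our counterexamples suggest several further problems.

\paragraph{Fewer Colors.}
What is the least number that can replace $8$ in Theorem \ref{thm:main}?
Our proof needs two palettes, each with two colors that Bob may exclude unnoticed, one that he excludes with a hit, and one for Alice's reply.
We have no reason to think that this is optimal.

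\paragraph{Large Girth.}
Generalized Mycielski graphs can avoid short odd cycles, but the ones we use contain many cycles of length four.
Does Conjecture \ref{conj:dz} also fail for graphs of arbitrarily large girth?

\paragraph{The Right Converse.}
By Theorem \ref{thm:dup}, the chromatic number of $H$ governs the game on $S(H)$ when duplicates are plentiful, and by Theorem \ref{thm:main} it does not do so in general.
Is there a structural description of the subgraph-closed classes of bounded game chromatic number?
As a first test, must $S(H)$ have a subgraph of large game chromatic number when $H$ has large \emph{fractional} chromatic number?

\paragraph{The Greedy Game on Subgraphs.}
The graphs of Theorem \ref{thm:grundy} have subgraphs of large game chromatic number.
Is $\Gamma_g(G)$ bounded by a function of the largest game chromatic number of a subgraph of $G$?

\begin{thebibliography}{99}

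\bibitem{Akb}
A.~Akbari, N.~Eslami, H.~Lievonen, D.~Melnyk, J.~S\"arkij\"arvi, and J.~Suomela.
Locality in online, dynamic, sequential, and distributed graph algorithms.
In \emph{Proc.\ ICALP}, 2023.

\bibitem{Bod}
H.~L. Bodlaender.
On the complexity of some coloring games.
\emph{Internat.\ J.\ Found.\ Comput.\ Sci.}, 2:133--147, 1991.

\bibitem{BG}
G.~Bodwin and O.~Grossman.
Strategy-stealing is non-constructive.
arXiv:1911.06907, 2019.

\bibitem{Bra}
P.~Bradshaw.
Graph colorings with restricted bicolored subgraphs: II. The graph coloring game.
\emph{J.\ Graph Theory}, 2022.

\bibitem{DZ}
T.~Dinski and X.~Zhu.
A bound for the game chromatic number of graphs.
\emph{Discrete Math.}, 196:109--115, 1999.

\bibitem{Dvo}
Z.~Dvo\v{r}\'ak.
On forbidden subdivision characterizations of graph classes.
\emph{European J.\ Combin.}, 29:1321--1332, 2008.

\bibitem{EHS}
P.~Erd\H{o}s, A.~Hajnal, and E.~Szemer\'edi.
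On almost bipartite large chromatic graphs.
\emph{Ann.\ Discrete Math.}, 12:117--123, 1982.

\bibitem{HZ}
F.~Havet and X.~Zhu.
The game Grundy number of graphs.
\emph{J.\ Comb.\ Optim.}, 25:752--765, 2013.

\bibitem{Hol}
L.~Hollom.
On monotonicity in Maker-Breaker graph colouring games.
arXiv:2308.03528, 2023.

\bibitem{KW}
T.~Krawczyk and B.~Walczak.
Asymmetric coloring games on incomparability graphs.
\emph{Electron.\ Notes Discrete Math.}, 49, 2015.

\bibitem{MMS}
T.~Marcilon, N.~Martins, and R.~Sampaio.
Hardness of some variants of the graph coloring game.
arXiv:1911.10363, 2019.

\bibitem{MS}
T.~M\"uller and M.~Stehl\'ik.
Generalised Mycielski graphs and the Borsuk--Ulam theorem.
\emph{Electron.\ J.\ Combin.}, 26(4), 2019.

\bibitem{Sti}
M.~Stiebitz.
\emph{Beitr\"age zur Theorie der f\"arbungskritischen Graphen}.
Habilitation thesis, TH Ilmenau, 1985.

\bibitem{Woo}
D.~R. Wood.
Acyclic, star and oriented colourings of graph subdivisions.
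\emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 7:37--50, 2005.

\end{thebibliography}

\end{document}
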